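\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\K}{\mathbf K}
\newcommand{\F}{\mathbf F}
\newcommand{\J}{\mathbf J}
\newcommand{\W}{\mathbf W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathscr H}
\newcommand{\mr}{\mathring}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[A hybrid Vlasov-MHD model with data of finite mass and energy]{Global Solutions to a Hybrid Vlasov-MHD Model\\ for Arbitrary Data of Finite Mass and Energy}
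\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the three-dimensional incompressible, viscous and resistive hybrid Vlasov-MHD system has a global renormalized solution for all initial data of finite mass and energy. This removes the boundedness assumption on the particle distribution from the theorem of Cheng, S\"uli and Tronci, and no defect measure is introduced. If the initial distribution is in weak $L^3$, the Lorentz force is integrable and the equations hold in the sense of distributions. For a residual set of initial distributions in weighted $L^1$, the local conservation law for the total momentum holds in the sense of distributions. The main difficulty is that the force on the fluid need not be integrable, while the pressure prevents us from simply cutting it off. We integrate the momentum equation along closed helices and renormalize the resulting circulation law by a potential of the particle density.
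\end{abstract}

\maketitle

\section{\bf Introduction}

Hybrid kinetic-magnetohydrodynamic (MHD) models describe plasmas in which a dilute population of energetic particles moves through a conducting fluid. The particles obey a Vlasov equation. In the current-coupling scheme \cite{Tronci}, they exchange momentum and energy with the fluid through the Lorentz force.

Cheng, S\"uli and Tronci \cite{CST} constructed global weak solutions to an incompressible, dissipative version of this scheme when the initial particle distribution is bounded. In their introduction they express the belief that the coupling terms make high integrability of the distribution necessary. We show that finite mass and energy suffice, once the equations are renormalized.

\subsection{Mathematical setup}

Let $\T=\R/2\pi\mathbb Z$. The unknowns are the particle distribution $f(t,x,v)\ge0$, the fluid velocity $\U(t,x)$ and the magnetic field $\B(t,x)$, where $x\in\T^3$ and $v\in\R^3$. They satisfy $\nabla\cdot\U=\nabla\cdot\B=0$ and
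\begin{subequations}\label{eq}
\begin{align}
&\partial_tf+v\cdot\nabla_xf+((v-\U)\times\B)\cdot\nabla_vf=0,\label{eq:f}\\
&\partial_t\U+(\U\cdot\nabla)\U-(\B\cdot\nabla)\B-\Delta\U+\nabla\mathcal P=\F[f],\label{eq:U}\\
&\partial_t\B-\nabla\times(\U\times\B)-\Delta\B=0,\label{eq:B}
\end{align}
\end{subequations}
where
\[
\F[h]:=(n_h\U-\K_h)\times\B,\qquad n_h:=\int_{\R^3}h\dd v,\qquad \K_h:=\int_{\R^3}vh\dd v.
\]
We write $n=n_f$ and $\K=\K_f$. Initial data $(\mr f,\mr\U,\mr\B)$ are called \emph{admissible} if
\begin{equation}\label{data}
\mr f\ge0,\qquad (1+|v|^2)\mr f\in L^1(\T^3\times\R^3),\qquad \mr\U,\mr\B\in L^2(\T^3),\qquad\nabla\cdot\mr\U=\nabla\cdot\mr\B=0.
\end{equation}
The total energy is $\cE(t)=\frac12\|(\U,\B)(t)\|_{L^2}^2+\frac12\iint|v|^2f(t)\dd x\dd v$, and $\cE_0$ is the energy of the data. The energy inequality and the conservation of total momentum read
\begin{equation}\label{laws}
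\cE(t)+\int_0^t\|(\nabla\U,\nabla\B)\|_{L^2}^2\dd s\le\cE_0,\qquad
\int_{\T^3}(\U+\K)(t)\dd x=\int_{\T^3}(\mr\U+\K_{\mr f})\dd x.
\end{equation}

We abbreviate $L^p(0,T;X)$ to $L^p_tX$, and $\min\{f,N\}$ to $f\wedge N$. Distributional formulations always include the initial data. Thus \eqref{eq:U} holds in the sense of distributions if $\cL(\phi)=\int_0^T\!\int\F[f]\cdot\phi$ for all divergence-free $\phi\in C_c^\infty([0,T)\times\T^3)$, where
\begin{equation}\label{L}
\cL(\phi):=-\int_{\T^3}\mr\U\cdot\phi(0)\dd x+\int_0^T\Big\{-\langle\partial_t\phi,\U\rangle+\int_{\T^3}(\nabla\U-\U\otimes\U+\B\otimes\B):\nabla\phi\dd x\Big\}\dd t.
\end{equation}

\subsection{Main result}

Theorem \ref{thm:main} states that \emph{all admissible data give rise to a global renormalized solution of \eqref{eq}}, in the sense of Definition \ref{def}. The distribution $f$ is continuous in time with values in $L^1$, it is equimeasurable with $\mr f$, and \eqref{laws} holds at every time. The solutions form a sequentially compact class (Theorem \ref{thm:compact}).

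In this notion of solution the force on the fluid is a principal value computed from $(f,\U,\B)$ alone. Whenever the force is integrable, the renormalized momentum equation is equivalent to the usual one. Theorem \ref{thm:more} gives two further results in terms of
\[
\delta(N):=\iint(\mr f-N)_+\dd x\dd v.
\]
\begin{itemize}
\item If $\limsup_{N\to\infty}N^2\delta(N)<\infty$, that is, if $\mr f\in L^{3,\infty}$, then the force is integrable and all three equations hold in the sense of distributions. Mass, energy and $L^p$ bounds with $p<3$ do not imply integrability of the force (Remark \ref{rem:sharp}).
\item If $\liminf_{N\to\infty}N^2\delta(N)<\infty$, then
\begin{equation}\label{total}
\partial_t(\U+\K)+\nabla\cdot\Big(\U\otimes\U-\B\otimes\B+\int_{\R^3}v\otimes v\,f\dd v\Big)-\Delta\U+\nabla\mathcal P=0
\end{equation}
in the sense of distributions. This condition holds for a Baire-generic admissible $\mr f$, although a generic $\mr f$ lies in no $L^p$ with $p>1$.
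\end{itemize}
We do not know whether \eqref{total} holds for all admissible data.

The idea of the proof is as follows. The force is integrable on the set where the Newtonian potential of $n$ is at most $\lambda$, and the complement of this set has capacity $O(1/\lambda)$. To exploit this, we need bounded \emph{divergence-free} test fields that vanish on that moving, irregular complement. We write a smooth test field as a superposition of closed curves and discard the curves that meet the bad set. This preserves the divergence constraint exactly. The weights of the curves are controlled only in $H^{1/2}$, but averaging over the curves gains the missing half derivative.

\subsection{Mathematical literature}

The closest earlier result is the following theorem, which supplies our approximate solutions.

\begin{theorem}[{\cite[Theorem 5.8 and Proposition 5.9]{CST}}]\label{thm:CST}
Let $T>0$ and let the data be admissible, with $\mr f\in L^\infty$. Then \eqref{eq} has a distributional solution with $0\le f\in L^\infty_t(L^1\cap L^\infty)$ and divergence-free $\U,\B\in L^\infty_tL^2\cap L^2_tH^1$, which satisfies \eqref{laws} for almost every $t\in(0,T)$.
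\end{theorem}

We know of no existence theorem for \eqref{eq} with large unbounded $\mr f$. Weak solutions to related fluid-kinetic systems are constructed in \cite{BDGM,CHW}. For the Vlasov--Poisson system, the passage from bounded to integrable data is due to DiPerna and Lions \cite{DL88} and was developed further in \cite{ACF,BBC}. There the source of the field equation remains integrable, so only the kinetic equation has to be renormalized. For the Vlasov--Maxwell--Boltzmann system, the macroscopic balance laws are obtained with defect measures \cite{AS}.

Several of our tools are classical. The kinetic equation is handled by the theory of \cite{DL89}. Lemma \ref{lem:trace} is a standard trace inequality, see \cite{MV}, and \eqref{restr} is the $L^2$ restriction estimate of \cite{AH}. Truncation of potentials is central to the theory of elliptic equations with measure data \cite{DMOP}. The decomposition of divergence-free fields into curves goes back to \cite{Smirnov}, and the fact that contractions do not increase capacity can be found in \cite{Landkof}. Other modifications of divergence-free test fields on small sets are used in \cite{Allaire,BDS}. We have not seen the construction of Proposition \ref{prop:test} elsewhere.

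Section \ref{sec:circ} introduces the circulation form of the momentum equation. Section \ref{sec:cons} treats the kinetic equation and bounds the force. The test fields are constructed in Section \ref{sec:test}, and the main results are proved in Section \ref{sec:main}.

\section{\bf The circulation form of the momentum equation}\label{sec:circ}

For $j\in\{1,2,3\}$ write $x=(s,x')$, where $s=x_j$ and $x'\in\T^2$ consists of the other two coordinates. Let $D$ be the open unit disc in $\R^2$, and let $R_s$ be the rotation by the angle $s$. For $a=(j,c)\in\{1,2,3\}\times D$ and $y\in\T^2$, consider the closed helix
\[
\gamma_{a,y}(s)=(s,\,y+R_sc),\qquad s\in\T.
\]
These curves are parametrized by $\sH=\{1,2,3\}\times D\times\T^2$. We equip $\sH$ with the measure $\dd a\dd y$, which is Lebesgue measure on each component. For fixed $a$, the helices are the fibres of the $2$-Lipschitz map
\[
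Y_a:\T^3\to\T^2,\qquad Y_a(x)=x'-R_sc,
\]
and $x\mapsto(s,Y_a(x))$ preserves Lebesgue measure. The circulation operator and its adjoint are
\[
\cC\W(a,y)=\int_\T\W(\gamma_{a,y}(s))\cdot\dot\gamma_{a,y}(s)\dd s,\qquad
\cC^*G(x)=\int G(a,Y_a(x))\,(1,\dot R_sc)\dd a.
\]
Gradients have zero circulation. Hence $\cC^*G$ is divergence-free for every bounded $G$, and smooth solutions of \eqref{eq:U} obey Kelvin's law
\begin{equation}\label{kelvin}
\partial_t\cC\U+\cC\big((\U\cdot\nabla)\U-(\B\cdot\nabla)\B-\Delta\U\big)=\cC\F[f]\qquad\text{on }(0,T)\times\sH.
\end{equation}
This equation contains no pressure, so it can be multiplied by a scalar cut-off. Part (b) of the next lemma shows that it is equivalent to \eqref{eq:U}. Put $X^r:=L^2(\mathrm da;H^r(\T^2))$.

\begin{lemma}\label{lem:helix}
\begin{enumerate}[\rm(a)]
\item We have
\[
\|\cC^*G\|_{L^\infty}\le C\|G\|_{L^\infty},\qquad\|\cC^*G\|_{H^1}\le C\|G\|_{X^{1/2}},\qquad\|\cC^*G\|_{H^{-3/4}}\le C\|G\|_{X^{-5/4}}.
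\]
\item Every divergence-free trigonometric polynomial on $\T^3$ equals $\cC^*g$ for some $g\in C_c^\infty(\sH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound is clear. For the others, we first show that for $q\in L^2(D)$ and $\eta\in\mathbb Z^2$,
\begin{equation}\label{restr}
\int_\T\Big|\int_Dq(c)e^{-i\eta\cdot R_sc}\dd c\Big|^2\dd s\le C\langle\eta\rangle^{-1}\|q\|_{L^2}^2,\qquad\langle\eta\rangle:=(1+|\eta|^2)^{1/2}.
\end{equation}
The inner integral is the Fourier transform $\hat q(R_{-s}\eta)$. If $\chi_1\in C_c^\infty(\R^2)$ equals $1$ on $D$, then $q=q\chi_1$, and so $|\hat q|^2\le C|\hat q|^2*|\hat\chi_1|$. A circle meets a unit square in a set of bounded length, and $\hat\chi_1$ decays rapidly. Therefore $\int_\T|\hat\chi_1(R_{-s}\eta-z)|\dd s\le C\langle\eta\rangle^{-1}$ uniformly in $z\in\R^2$. Plancherel's theorem gives \eqref{restr}.

Now fix $j$ and expand $G(j,c,y)=\sum_\eta G_\eta(c)e^{i\eta\cdot y}$. Its contribution to $\cC^*G$ is $\sum_\eta w_\eta(s)e^{i\eta\cdot x'}$, where
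\[
w_\eta(s)=\int_DG_\eta(c)\,(1,\dot R_sc)\,e^{-i\eta\cdot R_sc}\dd c.
\]
Applying \eqref{restr} to $G_\eta$ times monomials in $c$ of degree at most two, we get
\[
\|w_\eta\|_{L^2(\T)}^2\le C\langle\eta\rangle^{-1}\|G_\eta\|_{L^2}^2,\qquad\|w_\eta'\|_{L^2(\T)}^2\le C\langle\eta\rangle\|G_\eta\|_{L^2}^2.
\]
The squared $H^1$ norm of this contribution is at most $C\sum(\langle\eta\rangle^2\|w_\eta\|^2+\|w_\eta'\|^2)$. Its squared $H^{-3/4}$ norm is at most $C\sum\langle\eta\rangle^{-3/2}\|w_\eta\|^2$. Both bounds follow.

(b) Let $\chi\in C_c^\infty(D)$ be radial, nonnegative and positive near $0$. Translation by $(s_0,y_0)$ maps the helix $(j,c,y)$ to the helix $(j,R_{-s_0}c,y+y_0)$, and this map preserves the measure $\chi(c)\dd a\dd y$. Hence $\cC^*\chi\,\cC$ commutes with translations. It is therefore a Fourier multiplier, whose symbol $\mathsf A(\xi)$, $\xi\in\mathbb Z^3$, is a nonnegative Hermitian matrix. We claim that $\ker\mathsf A(\xi)=\mathbb C\xi$. The inclusion $\supset$ holds because gradients have zero circulation.

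Let $w\in\ker\mathsf A(\xi)$, so that $\cC(we^{i\xi\cdot x})=0$ for small $|c|$. If $\xi=0$, this says that $2\pi w_j=0$ for each $j$. Otherwise choose $j$ so that $\xi=(m,\eta)$ with $\eta\ne0$. After subtracting a multiple of $\xi$, we may assume that $w=(\alpha_1,\alpha_2R_{\pi/2}\eta/|\eta|)$. Taking $y=0$ and $c=r\eta/|\eta|$, we find for small $r>0$ that
\[
\alpha_1I(r)+\frac{\alpha_2}{i|\eta|}\,rI'(r)=0,\qquad I(r):=\int_\T e^{ims+ir|\eta|\cos s}\dd s.
\]
The function $I$ is a nonzero multiple of the Bessel function of order $m$ evaluated at $r|\eta|$. It is entire and is not a monomial, so $I$ and $rI'$ are linearly independent. Thus $w=0$, which proves the claim.

The range of $\mathsf A(\xi)$ is therefore $\xi^\perp$. So a divergence-free trigonometric polynomial equals $\cC^*(\chi\,\cC\W)$ for some trigonometric polynomial $\W$. For real fields we take real parts.
\end{proof}

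Let $\cT$ be the space of finite sums of fields $\theta(t)\phi(x)$, where $\theta\in C_c^\infty([0,T))$ and $\phi$ is a divergence-free trigonometric polynomial. Every element of $\cT$ equals $\cC^*g$ for some $g\in C_c^\infty([0,T)\times\sH)$. By Fourier truncation, $\cT$ is $C^1$-dense among smooth divergence-free test fields.

\section{\bf Conservation properties and bounds on the force}\label{sec:cons}

In this section $\U,\B\in L^2_tH^1$ are given. By Sobolev's inequality, $\U\times\B\in L^1_tW^{1,3/2}\subset L^1_tL^3$. A \emph{bounded solution} is a distributional solution $h\in L^\infty_t(L^1\cap L^\infty)$ of \eqref{eq:f} with datum $\mr h\in L^1\cap L^\infty$.

We use the renormalization theorem of DiPerna and Lions \cite[Section II]{DL89}. It states that if $b\in L^1_tW^{1,1}_{\rm loc}$ is divergence-free and $h\in L^\infty$ solves $\partial_th+b\cdot\nabla h=0$ with datum $\mr h$, then for every $\Theta\in C^1(\R)$ the function $\Theta(h)$ solves the same equation with datum $\Theta(\mr h)$. It applies to $b=(v,(v-\U)\times\B)$, and it extends to locally Lipschitz $\Theta$ by uniform approximation.

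\begin{lemma}\label{lem:DL}
\begin{enumerate}[\rm(a)]
\item A bounded solution is determined by its datum and belongs to $C([0,T];L^1)$. If $\Theta$ is locally Lipschitz and $\Theta(0)=0$, then $\Theta(h)$ is a bounded solution and $\iint\Theta(h(t))=\iint\Theta(\mr h)$ for every $t$.
\item Let $\U_k,\B_k\in L^2_tH^1$ converge to $\U,\B$ in $L^2_tL^2$. Let $h_k$ be bounded solutions for the fields $\U_k,\B_k$, with $0\le\mr h_k\le N$ and $\mr h_k\to\mr h$ in $L^1$. Then $h_k(t)\to h(t)$ in $L^1$ for every $t$, where $h$ is the bounded solution for $\U,\B$ with datum $\mr h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\zeta_R(v)=\zeta(|v|/R)$, where $\zeta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Since $(v\times\B)\cdot\nabla\zeta_R=0$, H\"older's inequality gives
\begin{equation}\label{tail}
\int_0^T\!\!\iint|h|\,\big|((v-\U)\times\B)\cdot\nabla\zeta_R\big|\le C\int_0^T\|\U\times\B\|_{L^3(\T^3)}\|h\one_{|v|>R}\|_{L^{3/2}}\dd t\longrightarrow0
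\end{equation}
as $R\to\infty$. Testing the equation for $\Theta(h)$ with $\zeta_R$, we obtain the stated identity for almost every $t$. With $\Theta=|\cdot|$ this gives uniqueness.

Choose the representative of $h$ that is weakly continuous in $L^2$. The equation can be restarted from any $h(t_0)$, forwards or backwards in time. Hence the identity holds at every time. In particular the $L^2$ and $L^1$ norms are constant. The first fact gives strong continuity in $L^2$, and the second then gives continuity in $L^1$.

(b) By (a) we have $0\le h_k\le N$. The phase-space vector fields converge in $L^1_tL^1_{\rm loc}$. Therefore a subsequence satisfies $h_k(t)\rightharpoonup h(t)$ in $L^2$ for every $t$, and $h$ is a bounded solution with datum $\mr h$. By (a), the $L^2$ and $L^1$ norms converge, so the convergence is strong in both spaces. By uniqueness the whole sequence converges.
\end{proof}

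Let $\cM$ be the cone of nonnegative $\sigma\in C([0,T];L^1(\T^3))$ that satisfy $\partial_t\sigma+\nabla\cdot\J=0$ in distributions on $(0,T)\times\T^3$ for some $\J\in L^\infty_tL^1$. We call $\J$ a \emph{flux} of $\sigma$.

\begin{lemma}\label{lem:kin}
Let $\mr f$ be as in \eqref{data}. Suppose that $0\le f\in L^\infty_tL^1$, that $\iint|v|^2f(t)\le2\cE_0$ for almost every $t$, and that $f\wedge N$ is a bounded solution with datum $\mr f\wedge N$ for every $N>0$.
\begin{enumerate}[\rm(a)]
\item We have $f\in C([0,T];L^1)$, and $f(t)$ is equimeasurable with $\mr f$ for every $t$.
\item For $N\ge0$, the density $\nu^N:=\int(f-N)_+\dd v$ belongs to $\cM$. It has mass $\delta(N)$ and a flux of $L^\infty_tL^1$ norm at most $(2\cE_0\delta(N))^{1/2}$. In particular $n=\nu^0\in\cM$.
\item For every $t$,
\begin{equation}\label{moments}
\|n_{f\wedge N}(t)\|_{L^{5/3}}\le CN^{2/5}\cE_0^{3/5},\qquad\|\K_{f\wedge N}(t)\|_{L^{5/4}}\le CN^{1/5}\cE_0^{4/5}.
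\end{equation}
\item For $0\le h\le f$ and bounded $\omega(t,x)\ge0$, put $Q=\int_0^T\!\int n_h\,\omega\,(|\U|^2+|\B|^2)$. Then
\begin{equation}\label{force}
\int_0^T\!\!\iint h\,|v-\U|\,|\B|\,\omega\le Q+\big(2T\cE_0\|\omega\|_{L^\infty}Q\big)^{1/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:DL}, $f\wedge N$ is continuous in $L^1$ and has constant mass. For $N'>N$ it follows that $\|(f\wedge N'-f\wedge N)(t)\|_{L^1}=\delta(N)-\delta(N')$. So $f$ is the uniform limit of the functions $f\wedge N$, and $\iint(f(t)-N)_+=\delta(N)$ for all $t$ and $N$. This proves (a). By Fatou's lemma the bound on the second moment now holds at every time.

Test the equation for $f\wedge N'-f\wedge N$ with $\varphi(t,x)\zeta_R(v)$, use \eqref{tail}, and let $R\to\infty$ and then $N'\to\infty$. This gives the continuity equation for $\nu^N$ with flux $\int v(f-N)_+\dd v$. The Cauchy--Schwarz inequality gives the bound in (b).

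The estimates in (c) are those of \cite[Proposition 3.1]{CST}. They follow by splitting the $v$-integral at $|v|=R$ and optimizing in $R$. For (d), use $|v-\U|\le|\U|+|v|$ and apply the Cauchy--Schwarz inequality to the second term.
\end{proof}

By \eqref{moments}, \eqref{force} and $H^1\subset L^5$, the function $(f\wedge N)|v-\U||\B|$ is integrable for every $N$.

\section{\bf Potentials and renormalized test fields}\label{sec:test}

Let $\Lambda=(1-\Delta)^{1/2}$ on $\T^2$. Denote by $\Gamma_1$ and $\Gamma_2$ the kernels of $\Lambda^{-1}$ and $\Lambda^{-2}$, and by $\Gamma$ the kernel of $(1-\Delta)^{-1}$ on $\T^3$. The kernels $\Gamma_1$ and $\Gamma$ are the periodizations of $e^{-|y|}/(2\pi|y|)$ and $e^{-|x|}/(4\pi|x|)$, and $\Gamma_2$ has a logarithmic singularity. Writing $|\cdot|$ for the distance to $0$ on the torus, we have
\begin{equation}\label{kernels}
\Gamma_1(y)\ge\frac1{C|y|},\qquad|\nabla\Gamma_1(y)|\le\frac C{|y|^2},\qquad|\nabla\Gamma_2(y)|\le\frac C{|y|},\qquad0<\Gamma(x)\le\frac C{|x|}.
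\end{equation}
For $0\le\sigma\in L^1(\T^3)$ define
\[
\Phi_\sigma:=\Gamma*\sigma,\qquad\Psi_\sigma(a,y):=\int_{\T^3}\Gamma_1(y-Y_a(x))\,\sigma(x)\dd x.
\]
Thus $\Psi_\sigma(a,\cdot)=\Lambda^{-1}\sigma_a$, where $\sigma_a(y)=\int_\T\sigma(\gamma_{a,y}(s))\dd s$ has the same mass as $\sigma$. Since $Y_a$ is $2$-Lipschitz, \eqref{kernels} gives
\begin{equation}\label{shadow}
\Phi_\sigma(x)\le C_0\,\Psi_\sigma(a,Y_a(x))\qquad\text{for all }a\text{ and }x.
\end{equation}
In other words, a helix on which $\Psi_\sigma\le\lambda$ avoids the set $\{\Phi_\sigma>C_0\lambda\}$.

\subsection{Estimates for truncated potentials}

\begin{lemma}\label{lem:trace}
For $\lambda>0$ and $u\in H^1(\T^3)$ we have $\int_{\{\Phi_\sigma\le\lambda\}}\sigma|u|^2\le\lambda\|u\|_{H^1}^2$.
\end{lemma}

\begin{proof}
Let $\mu=(\sigma\wedge m)\one_{\{\Phi_\sigma\le\lambda\}}$. By the symmetry and positivity of $\Gamma$,
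\[
\|\mu u\|_{H^{-1}}^2=\iint\Gamma(x-z)(\mu u)(x)(\mu u)(z)\dd x\dd z\le\int\mu|u|^2\,\Phi_\mu\le\lambda\int\mu|u|^2.
\]
Combine this with $\int\mu|u|^2\le\|u\|_{H^1}\|\mu u\|_{H^{-1}}$ and let $m\to\infty$.
\end{proof}

From now on $\beta$ denotes a function in $C_c^\infty([0,\infty))$, and $\beta(\infty):=0$. It need not vanish at $0$.

\begin{lemma}\label{lem:pot}
For nonnegative $\rho,\rho_1,\rho_2\in L^1(\T^2)$ and $w\in C^\infty(\T^2)$,
\begin{align}
\|\beta(\Lambda^{-1}\rho_1)-\beta(\Lambda^{-1}\rho_2)\|_{H^{1/2}}&\le C_\beta\|\rho_1-\rho_2\|_{L^1}^{1/2},\label{holder}\\
\big\|\nabla\Lambda^{-1}\big(w\,\beta(\Lambda^{-1}\rho)\big)\big\|_{L^\infty}&\le C_\beta\|w\|_{H^{5/4}}.\label{riesz}
\end{align}
\end{lemma}

\begin{proof}
We have $\beta(z)=\beta(0)-\int_0^\infty\beta''(\lambda)\,(z\wedge\lambda)\dd\lambda$. It therefore suffices to prove the estimates for the functions $z\mapsto z\wedge\lambda$, with constants that are locally bounded in $\lambda\ge0$, and for constant functions.

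By subordination to the heat semigroup, $P_r=e^{-r\Lambda}$ preserves positivity, and $P_r1\le1$. Since $\Lambda^{-1}=\int_0^\infty P_r\dd r$, we have $P_r\Lambda^{-1}\rho\le\Lambda^{-1}\rho$. Hence $u=(\Lambda^{-1}\rho)\wedge\lambda$ satisfies $P_ru\le u$. With $\Lambda_r=(1-P_r)/r$, this gives
\begin{equation}\label{excessive}
\Lambda_ru\ge0,\qquad0\le\Lambda^{-1}\Lambda_ru=\frac1r\int_0^rP_\tau u\dd\tau\le\lambda.
\end{equation}
The constant function $u=\lambda$ also satisfies \eqref{excessive}.

Let $u_i=(\Lambda^{-1}\rho_i)\wedge\lambda$. Then $|u_1-u_2|\le\Lambda^{-1}|\rho_1-\rho_2|$, so by \eqref{excessive}
\[
\int(u_1-u_2)\Lambda_r(u_1-u_2)\le\int\Lambda^{-1}|\rho_1-\rho_2|\;\Lambda_r(u_1+u_2)\le2\lambda\|\rho_1-\rho_2\|_{L^1}.
\]
As $r\downarrow0$, the left-hand side increases to $\|u_1-u_2\|_{H^{1/2}}^2$. This proves \eqref{holder}.

Next, $|\nabla\Gamma_2|\le C\Gamma_1$ by \eqref{kernels}. Using \eqref{excessive} again,
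\[
|\nabla\Lambda^{-2}\Lambda_ru|\le C\,\Gamma_1*\Lambda_ru\le C\lambda.
\]
The operator $\nabla\Lambda^{-1}$ is bounded on $L^2$, and $\Lambda^{-1}\Lambda_ru\to u$ in $L^2$. Hence $|\nabla\Lambda^{-1}u|\le C\lambda$ almost everywhere. Finally,
\[
\nabla\Lambda^{-1}(wu)(y)-w(y)\nabla\Lambda^{-1}u(y)=\int_{\T^2}\nabla\Gamma_1(y-z)\,(w(z)-w(y))\,u(z)\dd z,
\]
and this is bounded by $C\lambda\|w\|_{C^{1/4}}$. The embedding $H^{5/4}(\T^2)\subset C^{1/4}(\T^2)$ gives \eqref{riesz}.
\end{proof}

\subsection{Construction of the test fields}

For $g\in C_c^\infty([0,T]\times\sH)$, $\beta\in C_c^\infty([0,\infty))$ and $\sigma\in\cM$, set
\begin{equation}\label{psi}
\psi_\sigma(t):=\cC^*\big(g(t)\,\beta(\Psi_{\sigma(t)})\big).
\end{equation}
The dependence on $g$ and $\beta$ is suppressed. Note that $\psi_0=\beta(0)\,\cC^*g$.

\begin{proposition}\label{prop:test}
The field $\psi_\sigma$ is divergence-free and belongs to $C([0,T];H^1)$. There is a constant $C$, depending only on $g$ and $\beta$, such that the following hold.
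\begin{enumerate}[\rm(a)]
\item $|\psi_\sigma|\le C\one_{\{\Phi_\sigma\le C\}}$.
\item $\|\psi_{\sigma_1}(t)-\psi_{\sigma_2}(t)\|_{H^1}\le C\|\sigma_1(t)-\sigma_2(t)\|_{L^1}^{1/2}$ for every $t$.
\item $\|\partial_t\psi_\sigma\|_{L^\infty_tH^{-3/4}}\le C(1+\|\J\|_{L^\infty_tL^1})$ for every flux $\J$ of $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{lem:helix}(a) and \eqref{shadow}. Part (b) and the continuity in time follow from Lemma \ref{lem:helix}(a) and \eqref{holder}, since multiplication by $g$ is bounded on each $X^r$.

For (c), we may mollify $\sigma$ and $\J$ in $x$, because the mollification can be removed by (b). Then $\Psi=\Psi_\sigma(a,\cdot)$ is smooth in $y$ and Lipschitz in $t$. For $w\in C^\infty(\T^2)$ and almost every $t$, the continuity equation gives
\begin{align*}
\int_{\T^2}w\,\partial_t\beta(\Psi)\dd y&=\int_{\T^3}\big[\Lambda^{-1}(w\beta'(\Psi))\big](Y_a(x))\,\partial_t\sigma\dd x\\
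&=\int_{\T^3}\big[\nabla\Lambda^{-1}(w\beta'(\Psi))\big](Y_a(x))\cdot\big(DY_a(x)\J\big)\dd x.
\end{align*}
By \eqref{riesz} applied to $\beta'$, this is at most $C\|w\|_{H^{5/4}}\|\J(t)\|_{L^1}$ in absolute value. Hence $\|\partial_t(g\beta(\Psi_\sigma))\|_{X^{-5/4}}\le C(1+\|\J(t)\|_{L^1})$. Lemma \ref{lem:helix}(a) now gives (c).
\end{proof}

In the setting of Lemma \ref{lem:kin}, we combine part (a) with Lemma \ref{lem:trace} and \eqref{force}. If $0\le h\le f$ and $n_h\le\ep\sigma$ for some $\ep>0$, then
\begin{equation}\label{key}
\int_0^T\!\!\int_{\T^3}|\F[h]|\,|\psi_\sigma|\le C\int_0^T\!\!\int_{\{\Phi_\sigma\le C\}}\int_{\R^3}h\,|v-\U|\,|\B|\le C(\ep+\sqrt\ep).
\end{equation}
The constants depend only on $g$, $\beta$, $T$, $\cE_0$ and $\|(\U,\B)\|_{L^2_tH^1}$. In particular they do not depend on $\sigma$.

When $g$ vanishes near $t=T$, Proposition \ref{prop:test} shows that $\cL(\psi_\sigma)$ is well defined by \eqref{L}. It has the following continuity property.

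\begin{lemma}\label{lem:cont}
Suppose that $(\U_k,\B_k)\to(\U,\B)$ weakly in $L^2_tH^1$ and strongly in $L^2_tH^{3/4}$, and that $\mr\U_k\to\mr\U$ in $L^2$. Denote the associated functionals \eqref{L} by $\cL_k$ and $\cL$. Let $\sigma_k,\sigma\in\cM$ have uniformly bounded masses and fluxes, with $\sigma_k(t)\to\sigma(t)$ in $L^1$ for every $t$. Then $\psi_{\sigma_k}\to\psi_\sigma$ in $L^2_tH^1$ and $\cL_k(\psi_{\sigma_k})\to\cL(\psi_\sigma)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:test}, the fields $\psi_{\sigma_k}$ are bounded in $L^\infty_tH^1$ and converge in $H^1$ at every time. Moreover $\partial_t\psi_{\sigma_k}\rightharpoonup\partial_t\psi_\sigma$ in $L^2_tH^{-3/4}$. Since $H^{3/4}\subset L^4$, the tensors $\U_k\otimes\U_k$ and $\B_k\otimes\B_k$ converge in $L^1_tL^2$. Each term of \eqref{L} therefore converges.
\end{proof}

\section{\bf Proof of the main result: global existence of renormalized solutions}\label{sec:main}

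\begin{definition}\label{def}
A triple $(f,\U,\B)$ is a \emph{renormalized solution} of \eqref{eq} on $[0,T]$ with admissible data $(\mr f,\mr\U,\mr\B)$ if the following hold.
\begin{enumerate}[(i)]
\item The fields $\U,\B\in L^\infty_tL^2\cap L^2_tH^1$ are divergence-free, $0\le f\in L^\infty_tL^1$, and \eqref{laws} holds for almost every $t$.
\item Equation \eqref{eq:B} holds in the sense of distributions.
\item For every $N>0$, the function $f\wedge N$ solves \eqref{eq:f} in the sense of distributions, with datum $\mr f\wedge N$.
\item For all $g\in C_c^\infty([0,T)\times\sH)$, all $\beta\in C_c^\infty([0,\infty))$, and all $\sigma\in\cM$ such that $\sigma\ge\kappa n$ for some constant $\kappa>0$,
\begin{equation}\label{ren}
\cL(\psi_\sigma)=\int_0^T\!\!\int_{\T^3}\F[f]\cdot\psi_\sigma\dd x\dd t.
\end{equation}
\end{enumerate}
A \emph{global} renormalized solution is a renormalized solution on every interval $[0,T]$.
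\end{definition}

Condition (iv) is the weak form of Kelvin's law \eqref{kelvin} multiplied by $\beta(\Psi_\sigma)$. By (i) and (iii), Lemma \ref{lem:kin} applies. So $\sigma=\kappa n$ is an allowed choice, and the integral in \eqref{ren} converges absolutely by \eqref{key}.

\begin{lemma}\label{lem:pv}
Suppose that $(f,\U,\B)$ satisfies {\rm(i)--(iii)}.
\begin{enumerate}[\rm(a)]
\item If {\rm(iv)} holds, $\phi=\cC^*g\in\cT$ and $\beta(0)=1$, then
\begin{equation}\label{pv}
\cL(\phi)=\lim_{\kappa\downarrow0}\int_0^T\!\!\int_{\sH}g\,\beta(\kappa\Psi_n)\,\cC\F[f]\dd a\dd y\dd t.
\end{equation}
\item If $\F[f]\in L^1_tL^1$, then {\rm(iv)} holds if and only if \eqref{eq:U} holds in the sense of distributions.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cont}, $\cL(\psi_{\kappa n})\to\cL(\phi)$ as $\kappa\downarrow0$. The integral in \eqref{pv} equals $\int_0^T\!\int\F[f]\cdot\psi_{\kappa n}$ by Fubini's theorem, which applies by \eqref{shadow} and \eqref{key}. This proves (a).

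Now let $\F[f]$ be integrable. The fields $\psi_{\kappa n}$ are uniformly bounded and converge to $\phi$ in measure. Hence (iv) implies $\cL(\phi)=\int_0^T\!\int\F[f]\cdot\phi$ for $\phi\in\cT$, and then for all smooth divergence-free test fields.

Conversely, suppose that \eqref{eq:U} holds in the sense of distributions. The spatial mollifications of $\psi_\sigma$ are divergence-free, smooth in $x$ and Lipschitz in $t$, so they may be used as test fields. They converge to $\psi_\sigma$ in $C([0,T];H^1)$ and boundedly almost everywhere, and their time derivatives converge in $L^2_tH^{-3/4}$. This gives \eqref{ren}.
\end{proof}

\subsection{Time regularity}

\begin{lemma}\label{lem:time}
Let $(f,\U,\B)$ be a renormalized solution, let $\phi(x)$ be a divergence-free trigonometric polynomial, and let $0<\kappa\le1$. There is a function $m_\kappa\in W^{1,1}(0,T)$ such that
\begin{equation}\label{mk}
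\|m_\kappa\|_{W^{1,1}}\le C_\kappa,\qquad\Big\|\int\U\cdot\phi\dd x-m_\kappa\Big\|_{L^\infty(0,T)}+\Big|\int\mr\U\cdot\phi\dd x-m_\kappa(0)\Big|\le C\sqrt\kappa.
\end{equation}
The constants depend on the solution only through upper bounds for its initial mass and energy.

Moreover, after modification on a null set of times, $\U$ and $\B$ are weakly continuous in $L^2$, the initial data are attained, and \eqref{laws} holds for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Write $\phi=\cC^*g_0$, take $\beta(0)=1$, and let $\psi=\cC^*(g_0\beta(\Psi_{\kappa n}))$. By Proposition \ref{prop:test}(b), $\|\psi(t)-\phi\|_{H^1}\le C\sqrt\kappa$. Apply \eqref{ren} with $g=\theta(t)g_0$ and $\theta\in C_c^\infty([0,T))$. It shows that $\int\U\cdot\psi\dd x$ agrees almost everywhere with a function $m_\kappa$ that satisfies $m_\kappa(0)=\int\mr\U\cdot\psi(0)\dd x$ and
\[
m_\kappa'=\langle\partial_t\psi,\U\rangle-\int(\nabla\U-\U\otimes\U+\B\otimes\B):\nabla\psi\dd x+\int\F[f]\cdot\psi\dd x.
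\]
By Proposition \ref{prop:test} and \eqref{key}, the right-hand side has $L^1(0,T)$ norm at most $C_\kappa$. This proves \eqref{mk}.

As $\kappa\downarrow0$, the continuous functions $m_\kappa$ converge uniformly. Since $\U\in L^\infty_tL^2$, it follows that $\U$ has a weakly continuous representative with $\U(0)=\mr\U$. The same holds for $\B$, by \eqref{eq:B}. Finally, $f$ is continuous in $L^1$ and has bounded second moment. Thus the energy is lower semicontinuous in time and the total momentum is continuous, so \eqref{laws} extends to every $t$.
\end{proof}

\subsection{Compactness of the set of solutions}

\begin{theorem}\label{thm:compact}
Let $(f_k,\U_k,\B_k)$ be renormalized solutions on $[0,T]$. Suppose that $(\mr\U_k,\mr\B_k)\to(\mr\U,\mr\B)$ in $L^2$ and $(1+|v|^2)(\mr f_k-\mr f)\to0$ in $L^1$. Then there is a renormalized solution $(f,\U,\B)$ with data $(\mr f,\mr\U,\mr\B)$ such that, along a subsequence,
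\[
(\U_k,\B_k)\to(\U,\B)\ \text{ in }L^2_tH^r\text{ for all }r<1,\qquad f_k(t)\to f(t)\ \text{ in }L^1\text{ for every }t.
\]
\end{theorem}

\begin{proof}
Quantities associated with the $k$-th solution carry the index $k$.

\emph{Step 1: the fields.} By \eqref{laws}, the fields $\U_k,\B_k$ are bounded in $L^\infty_tL^2\cap L^2_tH^1$. By \eqref{eq:B}, $\partial_t\B_k$ is bounded in $L^2_tH^{-2}$. Hence each Fourier coefficient of $\B_k$ is precompact in $L^2(0,T)$. The same is true of $\U_k$, by \eqref{mk} and the compactness of the embedding $W^{1,1}(0,T)\subset L^2(0,T)$. The high frequencies are controlled by the $L^2_tH^1$ bound. So a subsequence of $(\U_k,\B_k)$ converges weakly in $L^2_tH^1$, strongly in $L^2_tH^r$ for all $r<1$, and in $L^2$ at almost every time. In particular it converges in $L^2_tL^q$ for all $q<6$. The limit satisfies (ii).

\emph{Step 2: the distributions.} By Lemma \ref{lem:DL}(b), for each $N$ and $t$ the sequence $f_k(t)\wedge N$ converges in $L^1$. Moreover,
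\[
\|f_k(t)-f_k(t)\wedge N\|_{L^1}=\delta_k(N)\le\ep_N^2,\qquad\text{where }\ \ep_N^2:=N^{-1}+\sup_k\delta_k(N).
\]
Since $\mr f_k$ converges in $L^1$, we have $\ep_N\to0$. Therefore $f_k(t)$ converges in $L^1$ to some $f(t)$ for every $t$, and $f$ satisfies (iii). The bound on the second moments gives $\K_{f_k}(t)\to\K(t)$ in $L^1$. Together with lower semicontinuity of the energy and the dissipation, this yields (i). Lemma \ref{lem:kin} now applies to $f$.

For fixed $N$, we claim that
\begin{equation}\label{Fconv}
\F_k[f_k\wedge N]\to\F[f\wedge N]\qquad\text{in }L^1_tL^1.
\end{equation}
Indeed, the moments of $f_k\wedge N$ converge in $L^1$ at every time. By \eqref{moments} and interpolation, $n_{f_k\wedge N}$ converges in $L^{8/5}$ and $\K_{f_k\wedge N}$ converges in $L^{16/13}$, at every time and with uniform bounds. By Step 1, $\U_k\times\B_k$ converges in $L^1_tL^{8/3}$ and $\B_k$ converges in $L^2_tL^{16/3}$. These are the conjugate exponents, so \eqref{Fconv} follows.

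\emph{Step 3: the momentum equation.} Fix $g$, $\beta$ and $\sigma$ as in (iv). Replacing $\sigma$ by $\sigma/\kappa$ and $\beta$ by $\beta(\kappa\,\cdot)$, we may assume that $\sigma\ge n$. Then $\sigma-n\in\cM$.

The bound \eqref{key} alone does not prevent the forces from concentrating. We therefore give the particles with $f_k>N$ a large weight in the cut-off. Define
\[
\sigma_k^N:=(\sigma-n)+n_{f_k}+\frac{\nu_k^N}{\ep_N},\qquad\sigma^N:=\sigma+\frac{\nu^N}{\ep_N}.
\]
By Lemma \ref{lem:kin}(b), the densities $\nu^N_k/\ep_N$ and $\nu^N/\ep_N$ have mass at most $\ep_N$, and their fluxes are bounded uniformly in $k$ and $N$. Since $\sigma_k^N\ge n_{f_k}$, the $k$-th solution satisfies \eqref{ren} with $\sigma_k^N$. Since $\nu_k^N\le\ep_N\sigma_k^N$, we can apply \eqref{key} to $h=(f_k-N)_+$ and obtain
\[
\Big|\cL_k(\psi_{\sigma_k^N})-\int_0^T\!\!\int\F_k[f_k\wedge N]\cdot\psi_{\sigma_k^N}\Big|\le C(\ep_N+\sqrt{\ep_N}),
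\]
with $C$ independent of $k$ and $N$.

Let $k\to\infty$ with $N$ fixed. Then $\sigma_k^N(t)\to\sigma^N(t)$ in $L^1$ for every $t$. By Lemma \ref{lem:cont}, \eqref{Fconv} and the uniform boundedness of the test fields,
\begin{equation}\label{almost}
\Big|\cL(\psi_{\sigma^N})-\int_0^T\!\!\int\F[f\wedge N]\cdot\psi_{\sigma^N}\Big|\le C(\ep_N+\sqrt{\ep_N}).
\end{equation}
Now let $N\to\infty$. Lemma \ref{lem:cont}, applied with fixed fields, gives $\cL(\psi_{\sigma^N})\to\cL(\psi_\sigma)$ and $\psi_{\sigma^N}\to\psi_\sigma$ in measure. Also $\F[f\wedge N]\to\F[f]$ almost everywhere. Since $\sigma^N\ge n$, Proposition \ref{prop:test}(a) gives
\[
|\F[f\wedge N]\cdot\psi_{\sigma^N}|\le C\one_{\{\Phi_n\le C\}}\int f\,|v-\U|\,|\B|\dd v.
\]
The right-hand side is integrable by Lemma \ref{lem:trace} and \eqref{force}. By dominated convergence, \eqref{almost} yields \eqref{ren}.
\end{proof}

\subsection{Global existence}

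\begin{theorem}\label{thm:main}
For all admissible data \eqref{data}, the system \eqref{eq} has a global renormalized solution. It satisfies $f\in C([0,\infty);L^1)$, the fields $\U,\B$ are weakly continuous in $L^2$, and the initial data are attained. For every $t\ge0$, the function $f(t)$ is equimeasurable with $\mr f$, and \eqref{laws} holds.
\end{theorem}

\begin{proof}
Let $(f_k,\U_k,\B_k)$ be the solution on $[0,k]$ given by Theorem \ref{thm:CST} for the data $(\mr f\wedge k,\mr\U,\mr\B)$. On any interval $[0,T]$ with $T\le k$ it satisfies (i) and (ii), and it satisfies (iii) by Lemma \ref{lem:DL}(a). Its force is integrable because $f_k$ is bounded, so it satisfies (iv) by Lemma \ref{lem:pv}(b).

Theorem \ref{thm:compact} and a diagonal argument in $T$ produce a global renormalized solution with data $(\mr f,\mr\U,\mr\B)$. The remaining statements follow from Lemmas \ref{lem:kin} and \ref{lem:time}.
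\end{proof}

\subsection{Additional properties of renormalized solutions}

\begin{theorem}\label{thm:more}
Let $(f,\U,\B)$ be any renormalized solution on $[0,T]$.
\begin{enumerate}[\rm(a)]
\item If $\mr f\in L^{3,\infty}$, in particular if $\mr f\in L^p$ for some $p\ge3$, then $f|v-\U||\B|$ is integrable on $(0,T)\times\T^3\times\R^3$, and \eqref{eq} holds in the sense of distributions.
\item If $\liminf_{N\to\infty}N^2\delta(N)<\infty$, then \eqref{total} holds against all divergence-free test fields in $C_c^\infty([0,T)\times\T^3)$, with datum $\mr\U+\K_{\mr f}$.
\item In the cone of nonnegative functions in $L^1((1+|v|^2)\dd x\dd v)$, the condition in {\rm(b)} holds on a residual set, while the functions that belong to some $L^p$ with $p>1$ form a meagre set.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $\delta(N)=\int_N^\infty|\{\mr f>z\}|\dd z\le CN^{-2}$. For a set $A\subset\T^3$ of positive measure, \eqref{moments} and the choice $N=|A|^{-1/6}$ give
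\[
\int_An(t)\dd x\le\delta(N)+CN^{2/5}|A|^{2/5}\le C|A|^{1/3}.
\]
The Sobolev embedding into Lorentz spaces, $H^1(\T^3)\subset L^{6,2}(\T^3)$ \cite{Peetre}, now yields
\[
\int n(t)|u|^2\dd x\le C\int_0^\infty\big|\{|u|^2>z\}\big|^{1/3}\dd z\le C\|u\|_{H^1}^2.
\]
By \eqref{force} with $\omega=1$, the function $f|v-\U||\B|$ is integrable. We can thus let $N\to\infty$ in (iii) to obtain \eqref{eq:f}, and Lemma \ref{lem:pv}(b) gives \eqref{eq:U}.

(b) Let $N\to\infty$ along a sequence on which $N^2\delta(N)$ is bounded. Fix $\phi=\cC^*g\in\cT$, a function $\beta$ with $\beta(0)=1$, and $\ep\in(0,1)$. Put
\[
\sigma^N:=N^{-2}n+\ep^{-1}\nu^N,\qquad\omega_N:=|\psi_{\sigma^N}-\phi|.
\]
The mass of $\sigma^N$ is at most $C_\ep N^{-2}$, and its flux is bounded uniformly in $N$. By Lemma \ref{lem:cont}, $\cL(\psi_{\sigma^N})\to\cL(\phi)$. By \eqref{ren}, and by \eqref{key} with $h=(f-N)_+$,
\begin{equation}\label{split}
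\Big|\cL(\psi_{\sigma^N})-\int_0^T\!\!\int\F[f\wedge N]\cdot\phi\Big|\le C\sqrt\ep+\int_0^T\!\!\int|\F[f\wedge N]|\,\omega_N,
\end{equation}
where $C$ is independent of $\ep$ and $N$.

Proposition \ref{prop:test} gives $\omega_N\le C$ and $\|\omega_N(t)\|_{L^6}\le C_\ep N^{-1}$. Hence $\|\omega_N(t)\|_{L^{15}}\le C_\ep N^{-2/5}$. Since $\frac35+\frac1{15}=\frac23$, it follows from \eqref{moments} that $n_{f\wedge N}\,\omega_N$ is bounded in $L^\infty_tL^{3/2}$. At each time this product is at most $n\,\omega_N$, which tends to $0$ in $L^1$. So the product tends to $0$ weakly in $L^{3/2}$ at each time. As $|\U|^2+|\B|^2\in L^1_tL^3$, dominated convergence gives
\[
\int_0^T\!\!\int n_{f\wedge N}\,\omega_N\,(|\U|^2+|\B|^2)\longrightarrow0.
\]
By \eqref{force}, the last term in \eqref{split} tends to $0$. Since $\ep$ is arbitrary,
\begin{equation}\label{levels}
\cL(\phi)=\lim_N\int_0^T\!\!\int\F[f\wedge N]\cdot\phi.
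\end{equation}

Next, test the equation for $f\wedge N$ with $(v\cdot\phi)\zeta_R(v)$ and let $R\to\infty$. The limit is justified because $(f\wedge N)(1+|v|^2+|v-\U||\B|)$ is integrable. We obtain
\[
\int_0^T\!\!\int\F[f\wedge N]\cdot\phi=\int_0^T\!\!\iint(f\wedge N)\,(v\cdot\partial_t\phi+v\otimes v:\nabla\phi)+\iint(\mr f\wedge N)\,v\cdot\phi(0).
\]
By the energy bound and dominated convergence, the right-hand side converges to the same expression with $f$ and $\mr f$ in place of their truncations. Together with \eqref{levels}, this is \eqref{total} tested with $\phi$. The density of $\cT$ completes the proof of (b).

(c) The cone is a complete metric space. For each integer $m$, the set of $\mr f$ such that $N^2\delta(N)<1$ for some $N>m$ is open. It is dense because it contains the bounded functions. The condition in (b) holds on the intersection of these sets.

Each set $\{\|\mr f\|_{L^{1+1/m}}\le m\}$ is closed by Fatou's lemma. It has empty interior, as one sees by adding a tall, narrow bump of small mass. These sets cover all elements of the cone that lie in some $L^p$ with $p>1$.
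\end{proof}

\begin{remark}\label{rem:sharp}
Below the exponent $3$, the a priori bounds do not make the force integrable. Let $\ell=\log(1/|x|)$. Near $x=0$ set
\[
f=|x|^{-1/2}\ell^{7}\,\one_{\{|v|\le|x|^{-1/2}\ell^{-2}\}},\qquad\U=\frac{e_1\times x}{|x|^{3/2}\ell},\qquad\B=\frac{e_2\times x}{|x|^{3/2}\ell},
\]
and multiply each function by a smooth radial cut-off in $x$. Then $f$ has finite mass and energy and lies in $L^p$ for all $1\le p<3$, while $\U,\B\in H^1$ are divergence-free. Near $0$ we have $\K=0$ and $n=\frac{4\pi}3|x|^{-2}\ell$. Therefore $|\F[f]|=\frac{4\pi}3|x_3||x|^{-4}\ell^{-1}$, which is not integrable.

This is an example of an admissible state. We do not claim that there is a solution whose force fails to be integrable in space and time.
\end{remark}

\end{document}
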